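\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\dfn}[1]{\emph{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
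\title{Calibrated submanifolds with arbitrary normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We prove that a real analytic $\Gtwo$- or $\Spin(7)$-structure given along a submanifold extends to a torsion-free structure on a neighbourhood if and only if its defining forms pull back to closed forms. The codimension and the normal bundle are arbitrary, and the extension is canonical. It follows that every oriented real analytic Riemannian four-manifold is isometric to a coassociative submanifold of a manifold with holonomy $\Gtwo$, and to a Cayley submanifold of a $\Spin(7)$-manifold. This removes the topological hypothesis from the embedding theorems of Bryant and of Robles and Salur.
\end{abstract}
\vskip5pt\centerline{\small\textbf{MSC classification}: 53C38; 53C29, 53C25, 35A10.}

\centerline{\small\textbf{Keywords}: Coassociative, Cayley, exceptional holonomy, generalized Killing spinor.}
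\sloppy

\section*{Introduction}
A hypersurface in a manifold with a parallel spinor carries a generalized Killing spinor \cite{BGM}, and in the real analytic category this property characterizes such hypersurfaces \cite{AMM}. For the special holonomy groups, the condition can be read off from differential forms. Conti and Fino \cite{ContiFino}, building on \cite{ContiSalamon}, showed that a real analytic $\SU(n)$-structure in dimension $2n+1$ is induced by a Calabi-Yau structure precisely when the would-be restrictions of the K\"ahler form and the complex volume are closed; the ambient structure is then recovered from evolution equations. The corresponding results for $\Gtwo$ and $\Spin(7)$ are due to Hitchin and Bryant \cite{Hitchin,Bryant:Nonembedding}.

Less is known in higher codimension, where the calibrated submanifolds of \cite{HarveyLawson} live. The basic problem is to decide which Riemannian manifolds occur as calibrated submanifolds; real analyticity is a necessary condition. Bryant \cite{Bryant:Calibrated} proved that it is sufficient for closed oriented three-manifolds in the special Lagrangian case. He also proved that a closed oriented real analytic four-manifold $N$ is coassociative in some $\Gtwo$-manifold, provided that the bundle $\Lambda^2_+N$ is trivial. Robles and Salur \cite{RoblesSalur} treated associative and Cayley submanifolds, the latter under the same kind of hypothesis. The hypothesis is restrictive, as it forces $N$ to be spin with $2\chi+3\sigma=0$. It excludes $S^4$ and $\CP^2$, although their standard metrics do occur in \cite{BryantSalamon}. It comes from the Cartan-K\"ahler theorem, which thickens a submanifold one dimension at a time, and so needs a flag in the normal bundle; for a coassociative submanifold this bundle is $\Lambda^2_+N$. Other existence results allow a non-trivial normal bundle, but they use a symmetry to single out a solution: a circle rotating the fibres in \cite{Bielawski,Feix}, a group of cohomogeneity one in \cite{EschenburgWang}. To our knowledge, the coassociative and Cayley embedding problems for a general four-manifold have remained open.

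\medskip
Our main result solves the embedding problem for both exceptional holonomy groups, in every codimension. We show that a real analytic $\Gtwo$- or $\Spin(7)$-structure along $N$ extends to a torsion-free structure if and only if its defining forms restrict to closed forms on $N$ (Theorem~\ref{thm:Main}). The extension is canonical, so it inherits all the symmetries of the data. One can also prescribe the second fundamental form and the normal connection, subject only to a generalized Killing spinor equation (Corollary~\ref{cor:Bonnet}).

The method resembles the two constructions of \cite{ContiFino}, namely evolution from a hypersurface and descent from a level set to a space of lower dimension. The zero section of the normal bundle $E$ need not lie in any hypersurface of $E$. However, $E\times\R$ contains the hypersurface $s=0$, and also a copy of $E$, the level set $s=|x|^2$. The Laplacian of the fibres lifts to an evolution operator in $s$. Evolving from the hypersurface and restricting to the level set, we obtain an inverse of the Laplacian that involves no choice of frame. In Section~\ref{sec:Cone} we show that this inverse gains two full derivatives, in a norm that is compatible with products; this is enough to solve nonlinear equations by majorants (Section~\ref{sec:Convergence}). The $\Spin(7)$ case follows at once. The $\Gtwo$ case is a circle reduction of it and, as in \cite{ContiFino}, the reduced problem involves an extra condition, which we deal with in Section~\ref{sec:Linear}.

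The inverse itself goes back to Fischer \cite{Fischer}, and it was used for linear Cauchy problems with data on a cone in \cite{EbenfeltShapiro,EbenfeltRender}. The binomial weights that we use are of a kind familiar from the Goursat problem. Our potentials for $\Gtwo$- and $\Spin(7)$-structures are close to those of Joyce \cite{Joyce}.

As an application, we prove that every oriented real analytic Riemannian four-manifold is coassociative in a manifold with holonomy $\Gtwo$ (Theorem~\ref{thm:Coassociative}), and we determine all the metrics and normal connections that occur on Cayley submanifolds (Theorem~\ref{thm:Cayley}). As in \cite{Bryant:Calibrated}, the ambient manifolds are neighbourhoods of $N$, and we make no claim of completeness.

\section{Exceptional structures along a submanifold}
\label{sec:Structures}
In this section we fix the notation and collect some standard facts, for which we refer to \cite{Bryant:Remarks,Joyce}. All manifolds, bundles and tensors in this paper are real analytic.

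Writing $e^{ij}$ for $e^i\wedge e^j$, set
\[\omega_1=e^{45}+e^{67},\quad \omega_2=e^{46}+e^{75},\quad \omega_3=e^{47}+e^{56}.\]
A $\Gtwo$-structure on a seven-manifold is a three-form modelled on
\begin{equation}
\label{eqn:phi}
\varphi=e^{123}-e^1\wedge\omega_1-e^2\wedge\omega_2-e^3\wedge\omega_3.
\end{equation}
This is an open condition. The form $\varphi$ determines a metric, an orientation and the four-form $\psi=\Theta(\varphi)=*\varphi$; the structure is torsion-free if and only if $\varphi$ and $\psi$ are closed. We identify vectors and covectors using the metric. The cross product, defined by $(u\times v)\cdot w=\varphi(u,v,w)$, satisfies
\begin{equation}
\label{eqn:cross}
u\times(u\times v)=(u\cdot v)u-(u\cdot u)v.
\end{equation}
Let $\lie g\subset\Lambda^2\R^7$ be the Lie algebra of $\Gtwo$. The orthogonal projection on $\lie g$ is
\begin{equation}
\label{eqn:pi}
\pi(u\wedge v)=u\wedge v-\tfrac13(u\times v)\hook\varphi .
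\end{equation}
We shall use the following facts.
\begin{itemize}
\item[(a)] If $\beta$ is in $\lie g$, then $\beta\wedge\psi=0$ and $\beta\wedge\varphi=-*\beta$.
\item[(b)] On the space $\Lambda^3_{27}=\{\gamma\mid\gamma\wedge\varphi=0,\ \gamma\wedge\psi=0\}$, the derivative of $\Theta$ is $\Theta'=-*$. The derivative of the metric with respect to $\varphi$ maps $\Lambda^3_{27}$ isomorphically to the traceless symmetric tensors.
\item[(c)] If $d\varphi=0$, then $*d\psi$ takes values in $\lie g$.
\end{itemize}

A $\Spin(7)$-structure on an eight-manifold is a four-form modelled on
\begin{equation}
\label{eqn:Phi}
\Phi=e^0\wedge\varphi+\psi=e^{0123}+e^{4567}-(e^{01}+e^{23})\wedge\omega_1-(e^{02}+e^{31})\wedge\omega_2-(e^{03}+e^{12})\wedge\omega_3;
\end{equation}
it is torsion-free if and only if $\Phi$ is closed. The normal space at $\Phi$ to the orbit $\GL(8,\R)\Phi$ is an irreducible module $\Lambda^4_{27}$, consisting of self-dual forms. Denote by $\pi_{27}$ the projection on this module. Near $\Phi$ the orbit is a graph over its tangent space, so that for small $\gamma$ the form $\Phi+\gamma$ lies in the orbit if and only if
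\begin{equation}
\label{eqn:graph}
\pi_{27}\gamma=Q(\gamma-\pi_{27}\gamma),
\end{equation}
where $Q$ is an equivariant analytic map with $Q(0)=0$ and $Q'(0)=0$.

Now let $\iota\colon N\to M$ be an embedded submanifold of a Riemannian manifold, with normal bundle $E$ of rank $m\geq1$. We only work near $N$, so we can use the exponential map to replace $M$ with a neighbourhood of the zero section in $E$. We denote by $x$ the fibre variable, and by $P_k$ the homogeneous polynomials of degree $k$ in $x$. Let $W$ be a bundle of tensors on $M$, or a subbundle with the projected connection. Parallel transport along the rays identifies $W$ with the pullback of $W|_N$. Thus, a section has a Taylor expansion
\[u=\sum_k u_k,\quad u_k\in\Gamma(N,P_k\otimes W).\]
We also write $[u]_k$ for $u_k$, and $u=O(|x|^r)$ if $u_k=0$ for $k<r$.

For $y$ in $N$, we can view $u_k(y)$ as a function on $T_yM$ that only depends on the normal coordinates $x_1,\dotsc,x_m$, taken with respect to an orthonormal basis $e_1,\dotsc,e_m$ of $E_y$. On such functions we have the operators with constant coefficients
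\[\partial_i=\frac{\partial}{\partial x_i},\quad \Delta=\sum_{i=1}^m\partial_i^2,\quad d_0=\sum_{i=1}^m e^i\wedge\partial_i .\]
If a form $u$ is $O(|x|^k)$, then $du=d_0u_k+O(|x|^k)$.

Let $\lambda_t$ denote multiplication by $t$ in the fibres, and let $p\colon E\to N$ be the projection. Regarding $x$ as the radial vector field, set
\[\mathcal I\gamma=\int_0^1\lambda_t^*(x\hook\gamma)\frac{dt}t,\quad\text{so that}\quad \gamma-p^*\iota^*\gamma=d\mathcal I\gamma+\mathcal Id\gamma .\]
Applying this identity to $d\gamma$, we obtain the following.
\begin{lemma}
\label{lemma:Closed}
If $\iota^*\gamma$ is closed, then $\gamma-\mathcal Id\gamma$ is closed. If $d\gamma=O(|x|^r)$ with $r\geq0$, then $\mathcal Id\gamma=O(|x|^{r+1})$.
\end{lemma}

\section{Evolution and the null cone}
\label{sec:Cone}
In this section we work in a single fibre $\R^m$, and study an inverse of $\Delta$ which commutes with the orthogonal group. Polynomials are allowed to have complex coefficients.

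Let $q=\sum x_i^2$, and let $H_k\subset P_k$ be the space of harmonic polynomials. The Fischer product $\langle f,f'\rangle=f(\partial)\overline{f'}$ is a Hermitian product on $P_k$ for which multiplication by $x_i$ is adjoint to $\partial_i$. Therefore, we have an orthogonal decomposition
\[P_{k+2}=H_{k+2}\oplus qP_k,\]
and $\Delta\colon qP_k\to P_k$ is an isomorphism. We denote its inverse by
\[G\colon P_k\to qP_k\subset P_{k+2}.\]
Thus, $Gf$ is the solution of $\Delta u=f$ that vanishes on the complex null cone $q=0$.

Let $a$ be a multi-index with $|a|=l$. Then
\begin{equation}
\label{eqn:Laplacian}
\Delta(q^{j+1}x^a)=c\,q^jx^a+q^{j+1}\Delta x^a,\quad c=(2j+2)(2j+2l+m).
\end{equation}
In other words, if we introduce a new variable $s$ and write $u(x)=U(x,q(x))$, then $\Delta$ is induced by the operator
\[\Bigl(4s\frac{\partial}{\partial s}+4\sum x_i\partial_i+2m\Bigr)\frac{\partial}{\partial s}+\sum\partial_i^2 ,\]
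and $G$ is obtained by evolving from zero data on the hypersurface $s=0$. This suggests that we measure polynomials in $(x,s)$ by a norm adapted to the evolution, and then pass to the quotient by $s-q$. Accordingly, set
\[w(l,j)=\frac{l!\,j!}{(l+j)!},\]
and for $f$ in $P_k$ define
\begin{equation}
\label{eqn:norm}
\norm f=\inf\Bigl\{\sum|c_{a,j}|\,w(|a|,j)\Bigm| f=\sum_{|a|+2j=k}c_{a,j}\,x^aq^j\Bigr\}.
\end{equation}

\begin{lemma}
\label{lemma:Norm}
Let $f$ be in $P_k$ and $f'$ in $P_h$. Then
\begin{enumerate}
\item $|f(x)|\leq(2\sqrt m\max_i|x_i|)^k\norm f$; in particular, \eqref{eqn:norm} is a norm;
\item $\norm{ff'}\leq\norm f\norm{f'}$, and $\norm{x_i}\leq1$;
\item $\norm{\partial_if}\leq3k\norm f$;
\item $\displaystyle\norm{Gf}\leq\frac{2}{(k+1)(k+2)}\norm f$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the definition of the norm, it suffices to prove each estimate for $f=x^aq^j$, with $\norm f$ replaced by $w=w(l,j)$, where $l=|a|$ and $k=l+2j$. Then (i) follows from $w\geq2^{-k}$, and (ii) from
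\[\binom{l+l'+j+j'}{j+j'}\geq\binom{l+j}{j}\binom{l'+j'}{j'}.\]
For (iii), we have $\partial_if=q^j\partial_ix^a+2j\,x_ix^aq^{j-1}$. The first term has norm at most $l\,w(l-1,j)=(l+j)w$. The second only occurs for $j\geq1$, and has norm at most $2j\,w(l+1,j-1)=2(l+1)w$. The sum is at most $3kw$.

To prove (iv), let $\kappa$ be the operator norm of $G$ on $P_k$, which is finite. Applying $G$ to \eqref{eqn:Laplacian}, we find
\[Gf=\frac1c\,q^{j+1}x^a-\frac1c\,G(q^{j+1}\Delta x^a).\]
Since $2(l+j)\geq k$, the first term has norm at most
\[\frac{w(l,j+1)}{c}=\frac{w}{2(l+j+1)(2j+2l+m)}\leq\frac{w}{(k+1)(k+2)}.\]
The second term vanishes for $l<2$; otherwise, we have
\[\norm{q^{j+1}\Delta x^a}\leq l(l-1)\,w(l-2,j+1)=(j+1)(l+j)\,w\leq\frac c4\,w .\]
It follows that $\kappa\leq\frac1{(k+1)(k+2)}+\frac\kappa4$, which gives (iv).
\end{proof}

The norm of a polynomial with values in a vector space will be the sum of the norms of its components in a given basis.

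\begin{remark}
The norm is not invariant under the orthogonal group. This does no harm: the power series that we construct are defined invariantly, and the norm only serves to prove that they converge in a local frame.
\end{remark}

\section{Convergence}
\label{sec:Convergence}
In this section we prove a version of the Cauchy-Kovalevskaya theorem for a submanifold of arbitrary codimension.

Let $W$ and $W'$ be bundles near $N$ as in Section~\ref{sec:Structures}. Let $F$ be a second order differential operator from $W$ to $W'$, not necessarily linear, given by an analytic function defined on small two-jets. Assume that
\[F(0)=O(|x|).\]
Choose local coordinates $y$ on $N$, an orthonormal frame of $E$, and frames of $W|_N$ and $W'|_N$. Denote by $z'$ the derivatives $\partial_i\partial_ju$, and by $z$ all the other components of the two-jet of $u$. Then we can write
\begin{equation}
\label{eqn:LN}
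F(u)=Lu+\mathcal N(y,x,z,z'),\quad L=\sum L^{ij}(y)\partial_i\partial_j,
\end{equation}
where the power series $\mathcal N$ contains no monomial of the form $y^b$ or $y^bz'_\alpha$. The operator $L$ is given by the principal symbol of the linearization of $F$ at zero, so it defines bundle maps $P_{k+2}\otimes W\to P_k\otimes W'$ on $N$.

If $u=O(|x|^3)$, then $z$ and $z'$ are $O(|x|)$, and the term of degree $k$ in $\mathcal N$ only depends on $u_3,\dotsc,u_{k+1}$. In particular, for $k\geq1$ and $v$ in $\Gamma(N,P_{k+2}\otimes W)$,
\begin{equation}
\label{eqn:Step}
F(u+v)=F(u)+Lv+O(|x|^{k+1}).
\end{equation}

We say that a sequence of bundle maps
\[S_k\colon P_k\otimes W'\to P_{k+2}\otimes W,\quad k\geq1,\]
is \dfn{controlled} if, in suitable coordinates and frames around each point of $N$, the $S_k$ extend holomorphically to a common polydisc in the variable $y$, on which
\[\norm{S_k}\leq\frac{C}{(k+1)(k+2)}\]
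for a constant $C$ independent of $k$. By Lemma~\ref{lemma:Norm}, the sequence given by $G$ is controlled.

\begin{proposition}
\label{prop:Convergence}
Let $S_k$ be a controlled sequence, and define recursively
\begin{equation}
\label{eqn:Recursion}
u_{k+2}=-S_k\bigl[F(u_3+\dots+u_{k+1})\bigr]_k,\quad k\geq1.
\end{equation}
Then $u=\sum_{k\geq3}u_k$ converges to an analytic section of $W$ near $N$.
\end{proposition}
\begin{proof}
The $u_k$ are globally defined, so it suffices to prove convergence near a point of $N$, say $y=0$. To a formal series $f=\sum f_{k,b}(x)\,y^b$, with $f_{k,b}$ of degree $k$, we associate
\[\hat f(t,\rho)=\sum\norm{f_{k,b}}\,t^k\rho^{|b|}.\]
We write $\ll$ for coefficientwise inequality. By Lemma~\ref{lemma:Norm},
\[\widehat{ff'}\ll\hat f\hat f',\quad \hat x_i\ll t,\quad \widehat{\partial_if}\ll3\hat f_t,\quad \widehat{\partial f/\partial y_a}\ll\hat f_\rho .\]
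Hence, if $\hat u\ll U$, each component of $z$ is majorized by
\[Z=U+3U_t+U_\rho+3U_{t\rho}+U_{\rho\rho},\]
and each component of $z'$ by $Z'=9U_{tt}$. Taking into account the monomials that are missing from $\mathcal N$, the Cauchy estimates give constants $C_1$ and $R>0$ such that
\[\widehat{\mathcal N}\ll\frac{C_1}{1-\rho/R}\left(\frac{R}{R-t-Z-Z'}-1-\frac{Z'}R\right).\]
Let $S$ act as $S_k$ in degree $k$. After decreasing $R$, the Cauchy estimates also give
\[(\widehat{Sf})_{tt}\ll\frac{C_2}{1-\rho/R}\,\hat f.\]
Since $Lu_j$ has degree $j-2$, equation \eqref{eqn:Recursion} reads $u_{k+2}=-S_k[\mathcal N]_k$. We are led to the scalar problem
\begin{equation}
\label{eqn:Majorant}
U_{tt}=\frac{C_1C_2}{(1-\rho/R)^2}\left(\frac{R}{R-t-Z-Z'}-1-\frac{Z'}R\right),\quad U=U_t=0\text{ at }t=0.
\end{equation}
At $t=Z=Z'=0$, the right-hand side vanishes together with its derivative in $Z'$. By the implicit function theorem, we can solve for $U_{tt}$ as an analytic function of $(t,\rho,Z)$ that vanishes for $t=Z=0$. The Cauchy-Kovalevskaya theorem now gives an analytic solution $U=O(t^3)$ of \eqref{eqn:Majorant}.

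The coefficient of $t^k$ in the right-hand side of \eqref{eqn:Majorant} only involves the terms of $U$ of degree at most $k+1$ in $t$, and it is a series with non-negative coefficients in these terms, their $\rho$-derivatives and $\rho$. By induction on $k$, we obtain $\hat u\ll U$. By Lemma~\ref{lemma:Norm}(i), the series $u$ converges uniformly for small complex $x$ and $y$.
\end{proof}

If $LS_k$ is the identity for all $k$, then \eqref{eqn:Step} shows that $F(u)$ vanishes to infinite order along $N$, and so $F(u)=0$. This is the situation for $\Spin(7)$. For $\Gtwo$, the operator $L$ is not surjective.

\section{The linear problem for $\Gtwo$}
\label{sec:Linear}
The purpose of this section is to construct a controlled sequence for the operator
\[L\beta=d_0\,\Theta'(d_0\beta),\]
which acts on two-forms. We begin in a single tangent space $V=\R^7$. We assume that $\varphi$ induces the standard metric, but not that it has the form \eqref{eqn:phi} in the standard basis; thus, the subspace $\R^m$ spanned by $e_1,\dotsc,e_m$ is in arbitrary position.

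For a two-form $\beta$ and a vector field $v$ with polynomial coefficients, set
\[A\beta=\sum e_i\hook\partial_i\beta,\quad \delta v=\sum e_i\cdot\partial_iv .\]
Then $\delta A=0$, and $A\beta=0$ is equivalent to $d_0*\beta=0$.

\begin{lemma}
\label{lemma:Gauge}
If $\beta$ takes values in $\lie g$ and $A\beta=0$, then $L\beta=-*\Delta\beta$.
\end{lemma}
\begin{proof}
By (a), we have $d_0\beta\wedge\psi=0$ and $d_0\beta\wedge\varphi=-d_0*\beta=0$. By (b), it follows that
\[L\beta=-d_0*d_0\beta=*d_0^*d_0\beta=-*\Delta\beta.\qedhere\]
\end{proof}

Suppose that $\tau$ takes values in $\lie g$ and $A\tau=0$. We cannot apply Lemma~\ref{lemma:Gauge} to $G\tau$, because $AG\tau$ need not vanish. However, $AG\tau$ is harmonic, and we shall cancel it by adding a harmonic form to $G\tau$. To this end, consider the operators
\[X_i=x_i-2G\partial_i\colon H_k\to H_{k+1}.\]
Under the isomorphism of $\bigoplus H_k$ with $\C[x]/(q)$, the operator $X_i$ is multiplication by $x_i$; it is adjoint to $\partial_i$ for the Fischer product. Thus, the $X_i$ commute, and on $H_k$ we have
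\begin{equation}
\label{eqn:Relations}
\sum X_i^2=0,\quad \sum\partial_i^2=0,\quad \sum X_i\partial_i=k.
\end{equation}
Moreover $[\partial_i,X_j]=\delta_{ij}-2\partial_iG\partial_j+2G\partial_j\partial_i$. By Lemma~\ref{lemma:Norm}, the operator norms on $H_k$ satisfy
\begin{equation}
\label{eqn:Orders}
X_i=O(1),\quad \partial_i=O(k),\quad [\partial_i,X_j]=O(1).
\end{equation}

Now restrict $A$ and $\delta$ to the complex
\[H_{k+1}\otimes\lie g\xrightarrow{A}H_k\otimes V\xrightarrow{\delta}H_{k-1}.\]
The adjoints are $A^*v=\sum\pi(e_i\wedge X_iv)$ and $\delta^*f=\sum(X_if)e_i$. We set
\[\Box=AA^*+\delta^*\delta\colon H_k\otimes V\to H_k\otimes V.\]
We also introduce the symbol of $\Box$, namely the matrix $\sigma$ of polynomials in $\xi,\eta\in\C^7$ given by
\[\sigma(\xi,\eta)v=\xi\hook\pi(\eta\wedge v)+(\xi\cdot v)\eta=(\xi\cdot\eta)v+\tfrac13\,\xi\times(\eta\times v).\]
The second equality follows from \eqref{eqn:pi}, and all products are complex bilinear.

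\begin{lemma}
\label{lemma:Cubic}
Let $\mu=\xi\cdot\eta$. Modulo the ideal generated by $\xi\cdot\xi$ and $\eta\cdot\eta$,
\[(\sigma-\mu)(\sigma-\tfrac23\mu)(\sigma-\tfrac13\mu)=0.\]
\end{lemma}
\begin{proof}
Let $C_\xi v=\xi\times v$. By \eqref{eqn:cross} and its polarization, in the quotient ring we have
\[C_\xi^2=\xi\xi^T,\quad C_\eta^2=\eta\eta^T,\quad C_\eta C_\xi=\xi\eta^T+\eta\xi^T-2\mu-C_\xi C_\eta .\]
Set $Y=-C_\xi C_\eta$ and $\zeta=\xi\times\eta$. Since $C_\xi\xi=0$, $C_\xi\eta=\zeta$ and $\xi^TC_\eta=\zeta^T$, we obtain
\[Y^2=C_\xi(C_\eta C_\xi)C_\eta=\zeta\zeta^T+2\mu Y-\mu\,\xi\eta^T.\]
On the other hand, $Y\xi=C_\xi^2\eta=\mu\xi$ and $Y\zeta=C_\xi C_\eta^2\xi=\mu\zeta$. Hence $(Y-\mu)(Y^2-2\mu Y)=0$, and the statement follows because $\sigma=\mu-\frac13Y$.
\end{proof}

\begin{lemma}
\label{lemma:Kernel}
For $k\geq2$, the operator $\Box$ is invertible on $H_k\otimes V$, and $AA^*\Box^{-1}\theta=\theta$ whenever $\delta\theta=0$. For $k=1$, the kernel of $A^*$ is spanned by $x=\sum x_ie_i$ if $m\geq3$, it is spanned by $x$ and $x_1e_2-x_2e_1$ if $m=2$, and it is the whole space if $m=1$.
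\end{lemma}
\begin{proof}
If $m=1$, then $H_k=0$ for $k\geq2$, and there is nothing to prove. Assume $m\geq2$, so that a harmonic polynomial is determined by its restriction to the cone $\mathcal C=\{q=0\}\subset\C^m$. Then $A^*v=0$ if and only if $\pi(x\wedge v(x))=0$ on $\mathcal C$.

Suppose that this holds. At a point $x\neq0$ of $\mathcal C$, write $v(x)=f(x)x+v'$ with $\bar x\cdot v'=0$. Then $\sigma(\bar x,x)v'=0$. The matrix $\sigma(\bar x,x)$ is invertible by Lemma~\ref{lemma:Cubic}, so $v'=0$. Thus $v=fx$ on $\mathcal C\setminus\{0\}$, where $f$ is locally of the form $v_i/x_i$, hence regular, and homogeneous of degree $k-1$.

If $m\geq3$, the cone is normal, so $f$ is the restriction of a polynomial. If $m=2$, the cone consists of two lines. Then $f$ is again the restriction of a polynomial when $k\geq2$, whereas for $k=1$ it is an arbitrary constant on each line. This proves the statement for $k=1$.

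For $k\geq2$, we have shown that $\ker A^*$ is contained in the image of $\delta^*$. If $\Box v=0$, then $A^*v=0$ and $\delta v=0$, so $v=0$. Finally, if $\Box v=\theta$ and $\delta\theta=0$, then $\delta\delta^*\delta v=0$. Hence $\delta^*\delta v=0$, and $AA^*v=\theta$.
\end{proof}

We now let the point vary. Let $N$ be a submanifold of a manifold with a $\Gtwo$-structure. In a local orthonormal frame of $TM|_N$ whose first $m$ vectors span $E$, the coefficients of $\varphi$ are analytic functions of $y$. They extend holomorphically to a polydisc, on which \eqref{eqn:cross} continues to hold. The operators $\pi$, $A^*$ and $\Box$ extend by means of \eqref{eqn:pi}, and Lemma~\ref{lemma:Cubic} remains valid.

\begin{lemma}
\label{lemma:Estimate}
There are a polydisc and a constant $C$ such that, for all $y$ in the polydisc and all $k\geq2$, the operator $\Box$ on $H_k\otimes V$ is invertible and $\norm{\Box^{-1}}\leq C/k$.
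\end{lemma}
\begin{proof}
Let $f(\xi,\eta)$ be a matrix of polynomials, homogeneous of degree $h$ in each of $\xi$ and $\eta$. Define an operator $\Op(f)$ on $H_k\otimes V$ by substituting $\partial_i/k$ for $\xi_i$ and $X_i$ for $\eta_i$ when $i\leq m$, and zero for the other variables, with all the $X_i$ placed on the left. By \eqref{eqn:Relations}, $\Op$ vanishes on the ideal of Lemma~\ref{lemma:Cubic}, and $\Op(\mu)=1$. By \eqref{eqn:Orders}, as $k\to\infty$ we have
\[\Op(f)=O(1),\quad \Op(ff')=\Op(f)\Op(f')+O(1/k),\quad \Box/k=\Op(\sigma)+O(1/k).\]
These estimates are uniform in $y$, as long as the coefficients of $\varphi$ are bounded. Lemma~\ref{lemma:Cubic} gives
\[(\Box/k-1)(\Box/k-\tfrac23)(\Box/k-\tfrac13)=O(1/k).\]
Expanding, we see that the product of $\Box/k$ with a uniformly bounded operator is $\frac29+O(1/k)$. This proves the statement for large $k$. For each of the finitely many remaining values of $k$, the operator $\Box$ is invertible at the centre by Lemma~\ref{lemma:Kernel}, and it suffices to shrink the polydisc.
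\end{proof}

\begin{proposition}
\label{prop:Inverse}
Let $N$ be a submanifold of a manifold with a $\Gtwo$-structure.
\begin{enumerate}
\item Let $\epsilon$ be a section of $\Lambda^5T^*M|_N$ such that $*\epsilon$ takes values in $\lie g$ and $\iota^*\epsilon=0$. Then there is a canonical section $S_0\epsilon$ of $P_2\otimes\Lambda^2T^*M|_N$, linear in $\epsilon$, with $LS_0\epsilon=\epsilon$.
\item There is a canonical controlled sequence $S_k\colon P_k\otimes\Lambda^5\to P_{k+2}\otimes\Lambda^2$, $k\geq1$, such that $LS_k\epsilon=\epsilon$ whenever $*\epsilon$ takes values in $\lie g$ and $d_0\epsilon=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We begin with (ii). Given $\epsilon$ of degree $k\geq1$, set
\[\tau=\pi*\epsilon,\quad \theta=(1-G\Delta)AG\tau,\quad S_k\epsilon=-G\tau+A^*\Box^{-1}\theta .\]
Here $1-G\Delta$ is the projection on harmonic polynomials, and $\theta$ has degree $k+1\geq2$. By Lemma~\ref{lemma:Norm}, we have $\norm{G\tau}=O(k^{-2})\norm\epsilon$ and $\norm\theta=O(k^{-1})\norm\epsilon$. Since $A^*=O(1)$, Lemma~\ref{lemma:Estimate} shows that the sequence is controlled.

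Now suppose that $\tau=*\epsilon$ and $d_0\epsilon=0$, so that $A\tau=0$. Then $\Delta AG\tau=A\tau=0$, whence $\theta=AG\tau$ and $\delta\theta=0$. By Lemma~\ref{lemma:Kernel}, the $\lie g$-valued form $\beta=S_k\epsilon$ satisfies $A\beta=0$ and $\Delta\beta=-\tau$. By Lemma~\ref{lemma:Gauge}, $L\beta=\epsilon$.

For (i), set $\tau=*\epsilon$. Then $G\tau=q\tau/2m$, and
\[\theta=AG\tau=\frac1m\sum x_i\,e_i\hook\tau.\]
We claim that $\theta$ is orthogonal to the kernel of $A^*$, as described in Lemma~\ref{lemma:Kernel}. It is orthogonal to $x$ because $\tau$ is skew. If $m=2$, the condition $\iota^**\tau=0$ means that $\tau(e_1,e_2)=0$, so $\theta$ is also orthogonal to $x_1e_2-x_2e_1$. If $m=1$, the same condition means that $e_1\hook\tau=0$, so $\theta=0$. This proves the claim.

Hence $\theta=A\beta'$ for a unique $\beta'$ in $H_2\otimes\lie g$ orthogonal to $\ker A$. By Lemma~\ref{lemma:Kernel}, the rank of $A$ is constant along $N$, so $\beta'$ is analytic. We set $S_0\epsilon=-G\tau+\beta'$, and conclude as before.
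\end{proof}

\section{The embedding theorem}
\label{sec:Embedding}
We can now state and prove our main result. Recall that all the data are real analytic.

\begin{theorem}
\label{thm:Main}
Let $M$ be a manifold with a $\Gtwo$-structure $\varphi$ (respectively, a $\Spin(7)$-structure $\Phi$), and let $\iota\colon N\to M$ be an embedded submanifold of positive codimension. The following are equivalent:
\begin{enumerate}
\item A neighbourhood of $N$ has a torsion-free structure which coincides with the given structure at each point of $N$.
\item The forms $\iota^*\varphi$ and $\iota^*\psi$ are closed (respectively, $\iota^*\Phi$ is closed).
\end{enumerate}
If these conditions hold, there is a canonical choice for the germ along $N$ of the torsion-free structure. It is compatible with isomorphisms of the data, and with the change of sign $\varphi\mapsto-\varphi$. Moreover, if $d\varphi$ and $d\psi$ (respectively, $d\Phi$) are $O(|x|^r)$, then it differs from the given structure by $O(|x|^{r+1})$.
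\end{theorem}
\begin{proof}
It is clear that (i) implies (ii). Assume that (ii) holds, and use the metric of the given structure to make the identifications of Section~\ref{sec:Structures}.

\emph{The $\Spin(7)$ case.} For a section $u$ of $\Lambda^4_{27}$, set
\[\gamma(u)=dd^*u-\mathcal Id\Phi,\quad F(u)=\pi_{27}\gamma(u)-Q\bigl(\gamma(u)-\pi_{27}\gamma(u)\bigr).\]
By Lemma~\ref{lemma:Closed}, the form $\Phi+\gamma(u)$ is closed and $F(0)=O(|x|)$. By \eqref{eqn:graph}, $\Phi+\gamma(u)$ is a $\Spin(7)$-structure if $F(u)=0$.

Since $\gamma(0)$ vanishes along $N$ and $Q'(0)=0$, the operator $L$ of \eqref{eqn:LN} is $\pi_{27}d_0d_0^*$. Now $u$ is self-dual, so $*d_0d_0^*u=d_0^*d_0u$, and the self-dual part of $d_0d_0^*u$ is
\[\tfrac12(d_0d_0^*+d_0^*d_0)u=-\tfrac12\Delta u .\]
Thus $L=-\frac12\Delta$, and $S_k=-2G$ is a controlled sequence of right inverses. Proposition~\ref{prop:Convergence} gives an analytic solution $u=O(|x|^3)$ of $F(u)=0$. Then $\Phi+\gamma(u)$ is torsion-free, and it equals $\Phi$ along $N$.

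\emph{The $\Gtwo$ case.} By Lemma~\ref{lemma:Closed}, the form $\varphi_1=\varphi-\mathcal Id\varphi$ is closed and equals $\varphi$ along $N$; in particular, it is a $\Gtwo$-structure near $N$. Let $\epsilon_0$ be the value of $d\Theta(\varphi_1)$ along $N$. By (c), $*\epsilon_0$ takes values in $\lie g$, and $\iota^*\epsilon_0=d\iota^*\psi=0$. Using Proposition~\ref{prop:Inverse}(i), set
\[\varphi_2=\varphi_1-d(S_0\epsilon_0).\]
Then $\varphi_2$ is closed and equals $\varphi$ along $N$, and
\[d\Theta(\varphi_2)=\epsilon_0-LS_0\epsilon_0+O(|x|)=O(|x|).\]
Therefore, Section~\ref{sec:Convergence} applies to the operator on two-forms
\[F(u)=d\Theta(\varphi_2+du),\]
whose associated operator $L$ is the one studied in Section~\ref{sec:Linear}. Define $u_3,u_4,\dotsc$ by \eqref{eqn:Recursion}, with $S_k$ as in Proposition~\ref{prop:Inverse}(ii). We claim that
\begin{equation}
\label{eqn:Induction}
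F(u_3+\dots+u_{k+1})=O(|x|^k),\quad k\geq1.
\end{equation}
For $k=1$, this says that $F(0)=O(|x|)$. Assume it holds for some $k$, and let $\epsilon$ be the term of degree $k$. The $\Gtwo$-structure $\varphi_2+d(u_3+\dots+u_{k+1})$ is closed and equals $\varphi$ along $N$, so $*\epsilon$ takes values in $\lie g$ by (c). The left-hand side of \eqref{eqn:Induction} is closed, so $d_0\epsilon=0$. Hence $Lu_{k+2}=-LS_k\epsilon=-\epsilon$, and \eqref{eqn:Step} gives \eqref{eqn:Induction} for $k+1$.

By Proposition~\ref{prop:Convergence}, the series $u$ converges. The analytic form $F(u)$ vanishes to infinite order along $N$, and so it is zero near $N$. Thus $\varphi_2+du$ is torsion-free, and it equals $\varphi$ along $N$.

\emph{The remaining statements.} No choices were made in the construction, so it is compatible with isomorphisms. Replacing $\varphi$ with $-\varphi$ preserves the metric, $\psi$ and $\lie g$, and changes the sign of the Hodge star. Hence it changes the sign of each $S_k$, of $\varphi_1$ and $\varphi_2$, and of $u$.

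Finally, let $r\geq1$. If $d\Phi=O(|x|^r)$, then $\mathcal Id\Phi$ and $F(0)$ are $O(|x|^{r+1})$, so $u=O(|x|^{r+3})$ and $\gamma(u)=O(|x|^{r+1})$. If $d\varphi$ and $d\psi$ are $O(|x|^r)$, then $\varphi_1-\varphi=O(|x|^{r+1})$, $\epsilon_0=0$ and $F(0)=O(|x|^r)$; hence $u=O(|x|^{r+2})$ and $du=O(|x|^{r+1})$.
\end{proof}

\begin{remark}
For $m=1$, Theorem~\ref{thm:Main} is the hypersurface result of \cite{Hitchin,Bryant:Nonembedding}. If a compact Lie group acts on $M$ preserving $N$ and the structure, the theorem gives an invariant torsion-free structure on an invariant neighbourhood of $N$. Taking $N$ to be an orbit, we obtain local existence near a singular orbit in any cohomogeneity.
\end{remark}
\begin{remark}
One could try to deduce the $\Gtwo$ case from the $\Spin(7)$ case, applied to $N\times S^1\subset M\times S^1$. The resulting structure is invariant under $S^1$. However, its orbits need not have constant length, so the quotient need not be torsion-free. The same phenomenon governs the reduction theorem of \cite{ContiFino}, and it is the reason why Section~\ref{sec:Linear} is needed.
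\end{remark}

The theorem can be restated in terms of data on $N$ alone. Let $(N,g)$ be a Riemannian manifold. Let $E\to N$ be a Euclidean vector bundle of positive rank with a metric connection, and let $B$ be a section of $\Sym^2T^*N\otimes E$. These data define a metric connection $D$ on $TN\oplus E$, whose diagonal blocks are the Levi-Civita connection and the given connection, and whose off-diagonal blocks are $B$ and $-B^T$.

\begin{corollary}
\label{cor:Bonnet}
Suppose that $TN\oplus E$ has a $\Gtwo$- or $\Spin(7)$-structure that induces its metric and is parallel under $D$. Then this structure extends canonically to a torsion-free structure near the zero section of $E$, for which the zero section has metric $g$, second fundamental form $B$ and the given normal connection.
\end{corollary}
\begin{proof}
The connection splits the tangent bundle of $E$ as the pullback of $TN\oplus E$. Near the zero section, consider the metric that makes this splitting orthogonal, and equals $g-2\langle B,x\rangle$ on $TN$ and the given metric on $E$. Its Levi-Civita connection restricts to $D$ on $N$. Extend the structure by parallel transport along the normal geodesics. Then its covariant derivative vanishes along $N$, in both the tangential and the normal directions. Thus, Theorem~\ref{thm:Main} applies with $r=1$. The torsion-free metric has the same one-jet along $N$, so it induces the same data.
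\end{proof}

\begin{remark}
A structure of this type is locally defined by a unit spinor $\varepsilon$. It is parallel under $D$ if and only if
\[\nabla_X\varepsilon=-\frac12\sum_a e_a\cdot B(X,e_a)\cdot\varepsilon,\]
where $e_a$ is an orthonormal frame of $TN$, and $\nabla$ is induced by the diagonal blocks of $D$. When $E$ has rank one, this is the generalized Killing spinor equation. The condition is clearly also necessary for the existence of the embedding.
\end{remark}

\section{Examples}
\label{sec:Examples}
In this section we apply the above results to calibrated submanifolds of dimension four. A torsion-free metric is Ricci-flat, and so it is real analytic in harmonic coordinates \cite{DeTurckKazdan}. Calibrated submanifolds are minimal, hence analytic. Therefore, the assumption of analyticity cannot be removed from the statements below. It puts no restriction on the diffeomorphism type, as every smooth manifold has a real analytic metric \cite{Grauert}.

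\subsection{Coassociative submanifolds}
A four-dimensional submanifold of a $\Gtwo$-manifold is \dfn{coassociative} if $\psi$ restricts to its volume form. Its normal bundle is then isomorphic to $\Lambda^2_+N$ \cite{McLean}.

\begin{theorem}
\label{thm:Coassociative}
Let $(N,g)$ be a connected, oriented, real analytic Riemannian four-manifold. Then a neighbourhood of the zero section in $\Lambda^2_+N$ has a torsion-free $\Gtwo$-structure for which the zero section is coassociative and has induced metric $g$. The zero section is the fixed locus of an isometric involution that changes the sign of the three-form. In addition, one can require either of the following:
\begin{enumerate}
\item every orientation-preserving isometry of $N$ extends to an automorphism of the structure near $N$;
\item the holonomy group is equal to $\Gtwo$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $E=\Lambda^2_+N$, with the Levi-Civita connection and $B=0$. An oriented orthonormal coframe $e^4,\dotsc,e^7$ on $N$ determines a frame $\omega_1,\omega_2,\omega_3$ of $E$. We declare this frame to be orthonormal, and denote its dual by $e^1,e^2,e^3$. Then \eqref{eqn:phi} is independent of the coframe, and defines a $D$-parallel $\Gtwo$-structure on $TN\oplus E$ for which $TN$ is coassociative. Corollary~\ref{cor:Bonnet} gives a torsion-free structure $\varphi$.

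The orientation-preserving isometries of $N$ preserve the data, and the map $x\mapsto-x$ only changes the sign of the three-form. Since the construction is canonical, these maps act in the same way on $\varphi$. Thus $\varphi$ has all the required properties, including (i).

To obtain (ii), fix a point $y$ of $N$ and a non-zero element $\omega^-$ of $\Lambda^2_-T_y^*N$. Real analytic bundles are generated by their global sections \cite{Cartan,Grauert}, so there is a section $\beta$ of $H_3\otimes\Lambda^2_-N$ with
\[\beta(y)=h\,\omega^-,\quad h=x_1x_2x_3 .\]
We have $\Lambda^2_-N\subset\lie g$, $A\beta=0$ and $\Delta\beta=0$, so $L\beta=0$ by Lemma~\ref{lemma:Gauge}. By \eqref{eqn:Step}, for each real $\lambda$ the closed form $\varphi+\lambda\,d\beta$ satisfies
\[d\Theta(\varphi+\lambda\,d\beta)=O(|x|^2).\]
Theorem~\ref{thm:Main}, with $r=2$, gives a torsion-free structure
\[\varphi_\lambda=\varphi+\lambda\,d_0\beta+O(|x|^3).\]
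Since $\beta$ is odd in $x$, the involution changes the sign of $\varphi_\lambda$. Along $N$ we have $\varphi_\lambda=\varphi$, so the zero section is still coassociative, with metric $g$.

The metric of $\varphi_\lambda$ differs from that of $\varphi$ by $\lambda\dot g+O(|x|^3)$, where $\dot g$ is quadratic in $x$. At $y$ we have $d_0\beta=\sum\partial_ih\,e^i\wedge\omega^-$, which takes values in $E_y^*\otimes\Lambda^2_-\subset\Lambda^3_{27}$. This is an irreducible module under the stabilizer $\SO(4)$ of $T_yN$. It occurs exactly once in $\Sym^2T_y^*M$, as the space of traceless symmetric tensors on $T_yN$. By (b) and Schur's lemma,
\[\dot g=c\sum_i\partial_ih\;g(J_iJ^-\cdot,\cdot),\quad c\neq0,\]
where $J_i$ and $J^-$ are the skew endomorphisms of $T_yN$ corresponding to $\omega_i$ and $\omega^-$.

It follows that the curvature of $\varphi_\lambda$ at $y$ is $\Rm+\lambda\Rm'$, where $\Rm$ is the curvature of $\varphi$. Up to sign and to the symmetries of the curvature, the only non-zero components of $\Rm'$ are
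\[\Rm'(e_i,e_a,e_j,e_b)=\tfrac12\,\partial_i\partial_j\dot g_{ab}=\tfrac c2\,g(J_lJ^-e_a,e_b),\quad \{i,j,l\}=\{1,2,3\},\quad a,b\geq4 .\]
The endomorphisms $J_lJ^-$ are invertible and linearly independent, so the map $v\mapsto v\hook\Rm'$ is injective on $T_yM$. Hence, for large $\lambda$, so is $v\mapsto v\hook(\Rm+\lambda\Rm')$. In particular, the universal cover of the neighbourhood has no non-zero parallel vector field. By \cite{Bryant:Exceptional}, a connected, simply connected manifold with a torsion-free $\Gtwo$-structure and no non-zero parallel vector field has holonomy $\Gtwo$. This proves (ii).
\end{proof}

\subsection{Cayley submanifolds}
A four-dimensional submanifold of a $\Spin(7)$-manifold is \dfn{Cayley} if $\Phi$ restricts to its volume form. By \eqref{eqn:Phi}, the structure along a Cayley submanifold determines an orientation of the normal bundle $E$ and an orientation-preserving isometry
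\begin{equation}
\label{eqn:Cayley}
\Lambda^2_+E\cong\Lambda^2_+N.
\end{equation}
If $\Phi$ is parallel, then so is its component in $\Lambda^2T^*N\otimes\Lambda^2E^*$ with respect to the induced connections; thus, \eqref{eqn:Cayley} preserves the connections. We show that there is no other constraint.

\begin{theorem}
\label{thm:Cayley}
Let $(N,g)$ be an oriented, real analytic Riemannian four-manifold. Let $E\to N$ be an oriented Euclidean bundle of rank four with a metric connection, and suppose given an isomorphism \eqref{eqn:Cayley} that preserves metrics, orientations and connections. Then $(N,g)$ is a totally geodesic Cayley submanifold of a manifold with a torsion-free $\Spin(7)$-structure, with normal bundle $E$ and the given normal connection.
\end{theorem}
\begin{proof}
Let $\omega_i'$ be the two-form on $E$ that corresponds to $\omega_i$ under \eqref{eqn:Cayley}. Comparing with \eqref{eqn:Phi}, we see that
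\[\Phi=\vol_N+\vol_E-\sum\omega_i\wedge\omega_i'\]
is a $\Spin(7)$-structure on $TN\oplus E$ for which $TN$ is Cayley. It is parallel under the connection $D$ with $B=0$, so Corollary~\ref{cor:Bonnet} applies.
\end{proof}

The choice $E=TN$ is always possible, so every oriented real analytic Riemannian four-manifold is isometric to a Cayley submanifold.

\begin{remark}
The connection on $\Lambda^2_-E$ is arbitrary. By \cite{McLean}, the deformations of a Cayley submanifold are governed by the Dirac operator twisted by this connection. Theorem~\ref{thm:Cayley} shows that every real analytic operator of this type is the deformation operator of some Cayley submanifold.
\end{remark}

\end{document}
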